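\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sch{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Product kernels adapted to curves]
{A one-parameter proof of the $L^p$ bounds for product kernels
adapted to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casarino, Ciatti and Secco that
convolution with a product kernel adapted to the curve $(t,t^m,t^n)$ is
bounded on $L^p(\RR^3)$, $1<p<\infty$. After a single Littlewood--Paley
decomposition, each piece of the operator is an average of compositions of
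three one-parameter Calder\'on--Zygmund operators, and one elementary lemma
bounds all three. The pieces are summed by means of van der Corput's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main result of \cite{CCS}, the $L^p$
boundedness of convolution with a product kernel whose singularity has been
bent along a curve in $\RR^3$.

The $L^p$ theory of product kernels goes back to R.~Fefferman and Stein
\cite{FS}, and their description as dyadic sums to Nagel, Ricci and Stein
\cite{NRS}. Secco \cite{Se} adapted these kernels to plane curves, and
Casarino, Ciatti and Secco \cite{CCS} to space curves. In \cite{CCS} the
kernel is cut into two parts. One is handled by a Marcinkiewicz multiplier
theorem. The other is handled by analytic interpolation, in the manner of
\cite{SW1}, using non-isotropic Riesz potentials continued through
Bernstein--Sato polynomials.

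Such operators can also be approached through the general multiparameter
theories of Duoandikoetxea \cite{D}, of Ricci and Stein \cite{RS} and, for
kernels of small support, of Stein and Street \cite{SS}. The most direct of
these routes that we know is the scheme of \cite{D}. It requires a
two-parameter Littlewood--Paley decomposition and a maximal inequality, which
here rests on the maximal theorem along curves of \cite{SW1}. The proof below
needs neither of these, and none of the tools of \cite{CCS} listed above.

Fix integers $1\le m<n$. Points of $\RR^3$ are written $(x_1,x)$ with
$x=(x_2,x_3)$, and frequencies are written $\xi=(\xi_1,\xi')$. For $\delta>0$
put
\[
\delta\circ x=(\delta^{\frac1{2n}}x_2,\delta^{\frac1{2m}}x_3),\qquad
Q=\frac1{2n}+\frac1{2m},\qquad \rho(x)=x_2^{2n}+x_3^{2m},
\]
and let $\gamma(t)=(t^m,t^n)$. We use the same class of kernels as \cite{CCS}.

\begin{definition}\label{def}
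A product kernel is a distribution of the form
\begin{equation}\label{K0}
K_0(x_1,x)=\sum_{j,k\in\ZZ}2^{-j-kQ}\,\psi_{j,k}(2^{-j}x_1,2^{-k}\circ x),
\end{equation}
where the functions $\psi_{j,k}$ are supported in
$\{\frac12\le|x_1|\le4,\ \frac12\le\rho(x)\le4\}$, form a bounded set in
$C^N$ for every $N$, and satisfy
\begin{equation}\label{canc}
\int\psi_{j,k}(x_1,x)\,dx_1\equiv0,\qquad
\int\psi_{j,k}(x_1,x)\,dx\equiv0 .
\end{equation}
The corresponding adapted kernel $K$ acts on $f\in\Sch(\RR^3)$ by
\[
\langle K,f\rangle=\big\langle K_0,\,f(x_1,x+\gamma(x_1))\big\rangle .
\]
\end{definition}

The series \eqref{K0} converges in $\Sch'$ in any order. Indeed,
\eqref{canc} and integration by parts give
$|\widehat\psi_{j,k}(\xi)|\le
C\min(|\xi_1|,|\xi_1|^{-1})\min(|\xi'|,|\xi'|^{-1})$,
so the series of Fourier transforms converges absolutely and boundedly.

\begin{theorem}[\cite{CCS}]\label{main}
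For every adapted kernel $K$ and every $1<p<\infty$, the operator $Tf=f*K$
satisfies $\|Tf\|_p\le C_p\|f\|_p$ for all $f\in\Sch(\RR^3)$. It therefore
has a bounded extension to $L^p(\RR^3)$.
\end{theorem}

The idea is to sum \eqref{K0} in $k$ first and to freeze the parameter $t$ of
the curve. What remains at the scale $2^j$ is a translation followed by a
Calder\'on--Zygmund operator in $x$. We restrict this to frequencies $2^l$
times the natural one and call $T_l$ the result of summing in $j$ and
integrating in $t$. Section~3 shows that the $L^2$ norm of $T_l$ decays
geometrically in $|l|$. Section~4 shows that its $L^q$ norm grows at most
linearly, because a translation costs only the logarithm of its length.
Interpolation finishes the proof. The scales $j$ and $k$ are never compared.

The individual devices are known. The decomposition in $l$ is that of
Duoandikoetxea and Rubio de Francia \cite{DR}. Playing an $L^2$ gain against
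a linearly growing H\"ormander constant is standard for rough singular
integrals; see \cite{W}. The use of vector-valued one-parameter theory for
product kernels comes from \cite{FS} and \cite{J}. Lemma~\ref{shift} is a
matrix form of the logarithmic bound for the shifted square function
\cite[Theorem 5.1]{M}, and bounds of this kind have been applied to operators
along curves in \cite{L} and \cite{GHLR}. Our contribution is the observation
that the factorization \eqref{Tl} reduces Theorem~\ref{main} to this one
lemma and van der Corput's estimate.

The value of a constant $C$ may change at each occurrence. We write $|\cdot|$
both for the Euclidean norm of a vector and for the operator norm of a
matrix, and $\widehat f(\xi)=\int f(y)e^{-i\xi\cdot y}\,dy$.

\section{Some preliminary results}

\subsubsection*{Two classical theorems}
Apart from the theorems of Plancherel and Riesz--Thorin, we quote two results.
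The first is the vector-valued Calder\'on--Zygmund theorem \cite{BCP} for
non-isotropic dilations; see \cite[Chapter I]{St} or \cite{GLY}. Given
$a_1,\dots,a_d\ge1$, let $\nu(u)=\max_s|u_s|^{1/a_s}$ for $u\in\RR^d$. This
function is subadditive.

\begin{thmA}
Let $\kappa$ be an integrable matrix-valued function on $\RR^d$ such that
\[
\sup_\eta|\widehat\kappa(\eta)|\le A,\qquad
\sup_{h\ne0}\int_{\nu(u)\ge2\nu(h)}|\kappa(u-h)-\kappa(u)|\,du\le A .
\]
Then $\|\kappa*F\|_p\le C_pA\|F\|_p$ for $1<p<\infty$ and all vector-valued
$F\in L^p$. The constant $C_p$ depends only on $p$ and $a_1,\dots,a_d$, and
not on the size of the matrices.
\end{thmA}

The second is van der Corput's lemma for polynomials; see
\cite[Chapter VIII]{St} or \cite[Proposition 2.1]{SW2}.

\begin{thmB}
If $c\in\RR^n\setminus\{0\}$ and $g\in C^1[-4,4]$, then
\[
\Big|\int_{-4}^4 g(t)\,e^{i(c_1t+\dots+c_nt^n)}\,dt\Big|
\le C_n|c|^{-1/n}\big(\|g\|_\infty+\|g'\|_\infty\big).
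\]
\end{thmB}

\subsubsection*{Sums of shifted bumps}
If $E$ is a linear subspace of $\RR^3$ and $\kappa$ is integrable on $E$, we
denote convolution along $E$ by
\[
\kappa*_EF(y)=\int_E\kappa(u)F(y-u)\,du,\qquad y\in\RR^3 .
\]

\begin{lemma}\label{shift}
Let $d=\dim E$, and let $\Lambda$ be a symmetric linear map of $E$ with all
eigenvalues greater than $1$. For $k$ in a finite set of integers, let
$\Phi_k$ be $C^1$ functions on $E$, with values in matrices of a common size,
such that
\[
\int_E\Phi_k=0,\qquad
|\Phi_k(u)|+|\nabla\Phi_k(u)|\le A(1+|u|)^{-d-2}.
\]
Given $w\in E$, set
$\kappa(u)=\sum_k(\det\Lambda)^{-k}\,\Phi_k(\Lambda^{-k}u-w)$.
Then $|\widehat\kappa|\le CA$, and
\[
\|\kappa*_EF\|_{L^p(\RR^3)}\le C_pA\log(2+|w|)\,\|F\|_{L^p(\RR^3)},
\qquad 1<p<\infty .
\]
The constants depend only on $\Lambda$ and $p$.
\end{lemma}

\begin{proof}
We may take $A=1$. By Fubini's theorem it is enough to prove the $L^p$ bound
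for functions on $E$. Choose orthonormal coordinates in which
$\Lambda=\diag(r^{a_1},\dots,r^{a_d})$, where $r>1$ is the least eigenvalue,
so that all $a_s\ge1$. Then $\nu(\Lambda u)=r\nu(u)$ and $\nu(u)\le1+|u|$, and
$|u|\le\sqrt d\,\nu(u)$ when $\nu(u)\le1$. We check the two hypotheses of
Theorem~A.

Cancellation and integration by parts give
$|\widehat\Phi_k(\eta)|\le C\min(|\eta|,|\eta|^{-1})$. Since
$|\Lambda^{k+1}\eta|\ge r|\Lambda^k\eta|$, we obtain
$|\widehat\kappa(\eta)|\le\sum_k|\widehat\Phi_k(\Lambda^k\eta)|\le C$.

Next fix $h\neq0$, and put $h_k=\Lambda^{-k}h$ and
$s_k=\nu(h_k)=r^{-k}\nu(h)$. After rescaling each term, the integral in
Theorem~A is at most $\sum_kI_k$, where
\[
I_k=\int_{\nu(u)\ge2s_k}|\Phi_k(u-h_k-w)-\Phi_k(u-w)|\,du .
\]
If $s_k\le1$, then $I_k\le C|h_k|\,\|\nabla\Phi_k\|_1\le Cs_k$. For every
$k$, both $\nu(u)$ and $\nu(u-h_k)$ are at least $s_k$ on the domain of
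integration, so
\[
I_k\le\frac2{s_k}\int\nu(u)\,|\Phi_k(u-w)|\,du\le C\,\frac{2+|w|}{s_k}.
\]
Hence the terms with $s_k\le1$ or $s_k\ge2+|w|$ have sum at most $C$. There
are at most $C\log(2+|w|)$ other terms, and each is at most
$2\|\Phi_k\|_1\le C$.
\end{proof}

\section{$L^2$-boundedness}

Until the last paragraph of Section~4 we assume that $j$ and $k$ in
\eqref{K0} run over finite sets. No constant will depend on these sets.

Let $\Gamma(t)=(t,t^m,t^n)$ and $D=\diag(2,2^m,2^n)$, so that
$\Gamma(2^jt)=D^j\Gamma(t)$. Let $W$ be the plane $x_1=0$, and set
\[
b_{j,t}(x)=\sum_k2^{-kQ}\psi_{j,k}(t,2^{-k}\circ x),\qquad
B_{j,t}f=b_{j,t}*_Wf,
\]
\[
\tau_{j,t}f(y)=f\big(y-D^j\Gamma(t)\big).
\]
Substituting $x_1=2^jt$ in the $j$-th term of \eqref{K0}, we find
\[
Tf(y)=\iint K_0(x_1,x)\,f\big(y-\Gamma(x_1)-(0,x)\big)\,dx\,dx_1
=\sum_j\int_{-4}^4B_{j,t}\,\tau_{j,t}f(y)\,dt .
\]

Let $V$ be the linear span of the curve $\Gamma$. It is $\RR^3$ if $m>1$, and
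the plane $x_1=x_2$ if $m=1$. In both cases $DV=V$. We write $\eta$ for the
orthogonal projection of $\xi$ onto $V$; thus $\eta=\xi$ unless $m=1$. The
Fourier multiplier of $T$ is $\sum_jM_j$, where
\[
M_j(\xi)=\int_{-4}^4\widehat b_{j,t}(\xi')\,
e^{-i(D^j\eta)\cdot\Gamma(t)}\,dt .
\]

\begin{lemma}\label{decay}
For $\eta\ne0$ we have
$|M_j(\xi)|\le C\min\big(|D^j\eta|,|D^j\eta|^{-1/n}\big)$.
\end{lemma}

\begin{proof}
Let $g(t)=\widehat b_{j,t}(\xi')$. By the second identity in \eqref{canc},
the functions $\psi_{j,k}(t,\cdot)$ and $\partial_t\psi_{j,k}(t,\cdot)$ have
integral zero. The bound on $\widehat\kappa$ in Lemma~\ref{shift}, with
$E=W$, $\Lambda x=2\circ x$ and $w=0$, therefore gives $|g|+|g'|\le C$.

By the first identity in \eqref{canc}, $\int g=0$. We may thus subtract $1$
from the exponential, which yields the bound $C|D^j\eta|$.

For $\zeta\in V$, the polynomial $\zeta\cdot\Gamma(t)$ vanishes identically
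only when $\zeta=0$. Its vector of coefficients thus has length comparable to
$|\zeta|$, and Theorem~B yields the bound $C|D^j\eta|^{-1/n}$.
\end{proof}

Choose $\phi\in\Sch(V)$ such that
$0\le\widehat\phi\in C_c^\infty(V\setminus\{0\})$ and
\begin{equation}\label{partition}
\sum_{j\in\ZZ}\widehat\phi(D^j\eta)^2=1\qquad(\eta\in V\setminus\{0\}).
\end{equation}
To construct $\widehat\phi$, take $0\le\chi\in C_c^\infty(V\setminus\{0\})$
positive on $\{1\le|\eta|\le2^n\}$ and divide it by
$(\sum_j\chi(D^j\eta)^2)^{1/2}$. Put
$\phi_j(u)=(\det D|_V)^{-j}\phi(D^{-j}u)$ and $P_jf=\phi_j*_Vf$, so that $P_j$
has multiplier $\widehat\phi(D^j\eta)$. For $l\in\ZZ$ define
\begin{equation}\label{Tl}
T_lf=\int_{-4}^4\sum_jP_{j-l}\,B_{j,t}\,\big(\tau_{j,t}P_{j-l}f\big)\,dt .
\end{equation}

\begin{proposition}\label{L2}
We have $\|T_l\|_{2\to2}\le C2^{-|l|/n}$, and $T=\sum_{l\in\ZZ}T_l$ on
$L^2(\RR^3)$.
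\end{proposition}

\begin{proof}
The multiplier of $T_l$ is $\sum_j\widehat\phi(D^{j-l}\eta)^2M_j(\xi)$. Where
the $j$-th term is nonzero, $|D^{j-l}\eta|$ is comparable to $1$. The
eigenvalues of $D$ are at least $2$, so at such points
$|D^j\eta|\ge C^{-1}2^l$ if $l\ge0$, and $|D^j\eta|\le C2^l$ if $l\le0$. In
both cases Lemma~\ref{decay} gives $|M_j(\xi)|\le C2^{-|l|/n}$. By
\eqref{partition}, the multiplier of $T_l$ obeys the same bound. Again by
\eqref{partition}, the sum of these multipliers over $l$ is $\sum_jM_j$
almost everywhere.
\end{proof}

\section{$L^p$-boundedness}

\begin{proposition}\label{Lq}
For $1<q<\infty$ we have $\|T_l\|_{q\to q}\le C_q(1+|l|)$.
\end{proposition}

\begin{proof}
By Minkowski's inequality it suffices to bound the integrand of \eqref{Tl}
uniformly for $|t|\le4$. It is the composition of three maps
\[
L^q\xrightarrow{\ S\ }L^q(\ell^2)\xrightarrow{\ B\ }L^q(\ell^2)
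\xrightarrow{\ R\ }L^q,
\]
given by
\[
Sf=(\tau_{j,t}P_{j-l}f)_j,\qquad
B(f_j)_j=(B_{j,t}f_j)_j,\qquad
R(f_j)_j=\sum_jP_{j-l}f_j .
\]
Here $\ell^2$ is taken over the finite set of indices $j$; let $(e_j)$ be its
standard basis. Each of the three maps is covered by Lemma~\ref{shift}.

For $S$, take $E=V$, $\Lambda=D|_V$, $w=D^l\Gamma(t)$, and the columns
$\Phi_{j-l}=\phi\,e_j$, which have integral zero because $\widehat\phi(0)=0$.
The $j$-th entry of $\kappa(u)$ is then $\phi_{j-l}(u-D^j\Gamma(t))$, the
kernel of $\tau_{j,t}P_{j-l}$. Since $|w|\le C2^{n|l|}$, we get
$\|S\|\le C_q(1+|l|)$.

For $B$, take $E=W$, $\Lambda x=2\circ x$, $w=0$, and let $\Phi_k(x)$ be the
diagonal matrix with entries $(\psi_{j,k}(t,x))_j$. It has integral zero by
\eqref{canc}. The norm of a diagonal matrix is the largest modulus of its
entries, so the $\Phi_k$ and their gradients are uniformly bounded. They are
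supported in a fixed compact set. Hence $\|B\|\le C_q$.

For $R$, take $E=V$, $\Lambda=D|_V$, $w=0$, and the rows
$\Phi_{j-l}=\phi\,e_j^{\mathsf T}$. Hence $\|R\|\le C_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $p\in(1,\infty)$, choose $q\in(1,\infty)$ and $\theta\in(0,1)$ with
$\frac1p=\frac\theta2+\frac{1-\theta}q$. Propositions \ref{L2} and \ref{Lq}
and the Riesz--Thorin theorem give
\[
\|Tf\|_p\le\sum_{l\in\ZZ}\|T_lf\|_p
\le C_p\sum_{l\in\ZZ}2^{-\theta|l|/n}(1+|l|)\,\|f\|_p\le C_p\|f\|_p .
\]
This proves the theorem, with a uniform constant, when the sum \eqref{K0} is
finite.

In general, let $T^{(N)}$ be the operator obtained by keeping only the terms
with $|j|,|k|\le N$. For $f\in\Sch(\RR^3)$ and $y\in\RR^3$, the function
$(x_1,x)\mapsto f(y-\Gamma(x_1)-(0,x))$ is a Schwartz function, being the
composition of $f$ with a polynomial map that has a polynomial inverse. Since
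\eqref{K0} converges in $\Sch'$, it follows that $T^{(N)}f(y)\to Tf(y)$.
Fatou's lemma now gives
$\|Tf\|_p\le\liminf_N\|T^{(N)}f\|_p\le C_p\|f\|_p$.
\end{proof}

\section{Final remarks}

\subsubsection*{Remark 1.}
Besides \eqref{canc}, we used only that the $\psi_{j,k}$ are supported in a
fixed compact set and bounded in $C^2$. The dimension of the ambient space
and the relative position of $V$ and $W$ played no part. Nor did we use any
relation between the dilations of $W$ and the exponents of the curve.

\subsubsection*{Remark 2.}
It follows that Theorem~\ref{main} holds on $\RR\times\RR^d$, for any
dilations $\delta\circ x=(\delta^{\alpha_s}x_s)_s$ of $\RR^d$ with
$\alpha_s>0$ and any polynomial curve $\gamma(t)=\sum_{s=1}^nt^sv_s$. The
bound is independent of the coefficients $v_s\in\RR^d$.

To see this, take a finite sum \eqref{K0}, and let $\mu$ be the image of the
measure $K_0(t,x)\,dt\,dx$ under
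$(t,x)\mapsto(t,t^2,\dots,t^n,x)\in\RR^n\times\RR^d$. Apply Sections 3 and 4
with $\Gamma(t)=(t,\dots,t^n,0)$, $V=\RR^n\times\{0\}$, $W=\{0\}\times\RR^d$,
and $D=\diag(2,2^2,\dots,2^n)$ on $V$. They show that convolution with $\mu$
is bounded on $L^p(\RR^{n+d})$, uniformly over finite sums. The adapted
kernel is the image of $\mu$ under the linear map
$(u,x)\mapsto(u_1,x+\sum_su_sv_s)$. By the method of descent
\cite[Chapter XI, \S2]{St}, replacing a finite measure by its image under a
linear map does not increase its norm as a convolution operator on $L^p$.
Fatou's lemma then handles infinite sums as before.

\begin{thebibliography}{GHLR}

\bibitem[BCP]{BCP} A. Benedek, A. P. Calder\'on and R. Panzone,
\emph{Convolution operators on Banach space valued functions},
Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

\bibitem[CCS]{CCS} V. Casarino, P. Ciatti and S. Secco,
\emph{Product kernels adapted to curves in the space},
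Rev. Mat. Iberoam. \textbf{27} (2011), 1023--1057; arXiv:0905.3889.

\bibitem[D]{D} J. Duoandikoetxea,
\emph{Multiple singular integrals and maximal functions along hypersurfaces},
Ann. Inst. Fourier \textbf{36} (1986), no.~4, 185--206.

\bibitem[DR]{DR} J. Duoandikoetxea and J. L. Rubio de Francia,
\emph{Maximal and singular integral operators via Fourier transform
estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem[FS]{FS} R. Fefferman and E. M. Stein,
\emph{Singular integrals on product spaces},
Adv. Math. \textbf{45} (1982), 117--143.

\bibitem[GLY]{GLY} L. Grafakos, L. Liu and D. Yang,
\emph{Vector-valued singular integrals and maximal functions on spaces of
homogeneous type}, Math. Scand. \textbf{104} (2009), 296--310.

\bibitem[GHLR]{GHLR} S. Guo, J. Hickman, V. Lie and J. Roos,
\emph{Maximal operators and Hilbert transforms along variable non-flat
homogeneous curves}, Proc. London Math. Soc. \textbf{115} (2017), 177--219.

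\bibitem[J]{J} J.-L. Journ\'e,
\emph{Calder\'on--Zygmund operators on product spaces},
Rev. Mat. Iberoam. \textbf{1} (1985), no.~3, 55--91.

\bibitem[L]{L} V. Lie,
\emph{On the boundedness of the bilinear Hilbert transform along ``non-flat''
smooth curves. The Banach triangle case},
Rev. Mat. Iberoam. \textbf{34} (2018), 331--353; arXiv:1512.09356.

\bibitem[M]{M} C. Muscalu,
\emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves
revisited I. First commutator and generalizations},
Rev. Mat. Iberoam. \textbf{30} (2014), 727--750; arXiv:1201.3845.

\bibitem[NRS]{NRS} A. Nagel, F. Ricci and E. M. Stein,
\emph{Singular integrals with flag kernels and analysis on quadratic CR
manifolds}, J. Funct. Anal. \textbf{181} (2001), 29--118.

\bibitem[RS]{RS} F. Ricci and E. M. Stein,
\emph{Multiparameter singular integrals and maximal functions},
Ann. Inst. Fourier \textbf{42} (1992), 637--670.

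\bibitem[Se]{Se} S. Secco,
\emph{Adapting product kernels to curves in the plane},
Math. Z. \textbf{248} (2004), 459--476.

\bibitem[St]{St} E. M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[SS]{SS} E. M. Stein and B. Street,
\emph{Multi-parameter singular Radon transforms II: the $L^p$ theory},
Adv. Math. \textbf{248} (2013), 736--783; arXiv:1105.4590.

\bibitem[SW1]{SW1} E. M. Stein and S. Wainger,
\emph{Problems in harmonic analysis related to curvature},
Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\bibitem[SW2]{SW2} E. M. Stein and S. Wainger,
\emph{Oscillatory integrals related to Carleson's theorem},
Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem[W]{W} D. K. Watson,
\emph{Weighted estimates for singular integrals via Fourier transform
estimates}, Duke Math. J. \textbf{60} (1990), 389--399.

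\end{thebibliography}

\end{document}
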